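\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sm}{\mathbb S_m}
\newcommand{\sLap}{(-\Delta)^s}
\newcommand{\sLapx}{(-\partial^2)^s}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\PV}{\mathrm{P.V.}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Fronts for fractional Allen--Cahn equations of every order]{Pyramidal and conical fronts for bistable fractional Allen--Cahn equations of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic cones of the fronts of $\sLap u-cu_z-f(u)=0$ in $\R^n$, for all $n\ge2$ and $0<s<1$. Here $f$ is bistable and $c$ exceeds the planar speed. Every front has a convex asymptotic cone, and every cone compatible with the speed is attained. Along a flat facet, the slope of the front differs from that of the cone by a multiple of the fractional mean curvature of the cone, to leading order.

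In particular, pyramidal fronts exist for every $s$. For $s>1/2$ we classify them. For $s\le1/2$ they fall behind the pyramid by an amount of order $|x|^{1-2s}$ or $\log|x|$, with an identified constant, so the asymptotics obtained by Chan and Wei in $\R^3$ hold exactly when $s>1/2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Curved waves with local diffusion}
Consider $v_t-\Delta v=f(v)$ in $\R^n$. Throughout the paper $f\in C^2(\R)$ is bistable and unbalanced: for some $\alpha\in(-1,1)$,
\[
\begin{gathered}
f(\pm1)=f(\alpha)=0,\qquad f'(\pm1)<0,\qquad \int_{-1}^1f>0,\\
f<0\ \text{ on }(-1,\alpha),\qquad f>0\ \text{ on }(\alpha,1).
\end{gathered}
\]
Planar waves joining $\pm1$ have a unique speed \cite{FM}, and curved waves exist at every larger speed. Ninomiya and Taniguchi \cite{NT} found V-shaped waves. Hamel, Monneau and Roquejoffre \cite{HMR1,HMR2} constructed axisymmetric waves and studied waves with Lipschitz level sets. Pyramidal waves are due to Taniguchi \cite{T1,T2} and Kurokawa and Taniguchi \cite{KT}, and waves associated with convex bodies to Taniguchi \cite{T3}.

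More recently, Wang \cite{W} proved that level sets are Lipschitz graphs whose blow-down limits solve an eikonal equation. Guo and Wang \cite{GW} characterized the transition fronts with finitely many facets. For the related forced mean curvature flow, Monneau, Roquejoffre and Roussier-Michon \cite{MRR} showed that every homogeneous viscosity solution of the eikonal equation is the asymptotic cone of a traveling graph.

\subsection{The fractional Laplacian and the planar profile}
For $0<s<1$ let
\[
\sLap u(X)=\PV\int_{\R^n}\bigl(u(X)-u(X+Y)\bigr)J(Y)\,dY,\qquad J(Y)=\frac{C_{n,s}}{|Y|^{n+2s}},
\]
normalized to have symbol $|\xi|^{2s}$. In one variable we write $\sLapx$. The following result is due to Gui and Zhao \cite{GZ}; see also \cite{AK}.

\begin{thm}[Planar profile]\label{profile}
There is a unique pair $(k,\Phi)$ with
\[
\sLapx\Phi-k\Phi'=f(\Phi),\qquad \Phi'<0,\qquad \Phi(\pm\infty)=\mp1,\qquad\Phi(0)=0.
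\]
Moreover $k>0$, and $1-|\Phi(\mu)|=O(|\mu|^{-2s})$, $\Phi'(\mu)=O(|\mu|^{-1-2s})$ as $|\mu|\to\infty$.
\end{thm}

Put $L_0=\sLapx-k\partial-f'(\Phi)$. We show in Appendix \ref{sec:corr} that there is exactly one number $\beta$ for which
\begin{equation}\label{corrector}
L_0\Psi=1+\beta\Phi'
\end{equation}
has a bounded solution, and that $\beta>0$.

\subsection{Curved waves with nonlocal diffusion}
Fix $n\ge2$, $0<s<1$ and $c>k$, and write $X=(x,z)\in\R^{n-1}\times\R$. We study
\begin{equation}\label{eq}
\sLap u-cu_z=f(u)\qquad\text{in }\R^n.
\end{equation}
All solutions take values in $[-1,1]$. A \emph{front} is a solution for which there is a function $\psi$, with no regularity assumed, such that $u(x,z)\to\mp1$ as $z-\psi(x)\to\pm\infty$, uniformly in $x$.

Let $m=\sqrt{c^2-k^2}/k$ and $\Sm=\{a\in\R^{n-1}:|a|=m\}$. For $a\in\Sm$ and $\tau\in\R$,
\[
v_{a,\tau}(X)=\Phi\Bigl(\frac kc(z-a\cdot x-\tau)\Bigr)
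\]
is a planar front. For a nonempty compact set $A\subset\Sm$ put
\[
h_A(x)=\max_{a\in A}a\cdot x,\qquad K_A=\{(x,z):z\ge h_A(x)\}.
\]
If $A$ is finite, the graph of $h_A$ is a \emph{pyramid}.

Chan and Wei \cite{CW} treated pyramids for $n=3$ and $1/2<s<1$. They constructed a solution $u>v:=\max_{a\in A}v_{a,0}$ such that $u-v\to0$ away from the edges, and they explained why their super-solution requires $s>1/2$. Cylindrically symmetric fronts in $\R^3$ were later studied by Ma and Wang \cite{MW}. We know of no earlier work on pyramidal fronts with $s\le1/2$, or on general cones for \eqref{eq}.

Our first result has no restriction on the order, the dimension or the cone.

\begin{thm}[Asymptotic cones]\label{cones}
\leavevmode
\begin{enumerate}
\item[(i)] Every front $u$ satisfies $u_z<0$, so that $\{u=0\}$ is a graph $\{z=g(x)\}$. There is a unique nonempty compact set $A\subset\Sm$, the \emph{slope set} of $u$, such that $g(x)=h_A(x)+o(|x|)$ as $|x|\to\infty$. Moreover $u(X+Y)\le u(X)$ for all $X\in\R^n$ and $Y\in K_A$.
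\item[(ii)] Every nonempty compact set $A\subset\Sm$ is the slope set of a front. This front can be chosen so that, with $C=C(n,s,f,c)$,
\[
h_A(x)-C(1+|x|)^{\frac2{2+s}}\le g(x)\le h_A(x)\qquad\text{in }\R^{n-1}.
\]
\end{enumerate}
\end{thm}

Suppose that $a$ is an isolated point of $A$ and that $A\ne\{a\}$. The interior $\Omega_a$ of $\{x:h_A(x)=a\cdot x\}$ is an open convex cone containing $a$. For $x\in\Omega_a$ define
\[
\cH_a(x)=2\int_{\{a\cdot y<\zeta<h_A(y)\}}J(y-x,\zeta-a\cdot x)\,dy\,d\zeta .
\]
Up to normalization this is the fractional mean curvature \cite{CRS} of $K_A$ at $(x,a\cdot x)$. Since the facet is flat, the integral converges for all $s\in(0,1)$. The function $\cH_a$ is smooth, positive and homogeneous of degree $-2s$. Set
\[
\beta_*=\frac{\beta c^2}{k^3m}>0.
\]

\begin{thm}[Slope along a facet]\label{facet}
Let $u$ be a front with slope set $A$, let $a$ be as above, and let $e=a/m$. Then, locally uniformly in $x\in\Omega_a$,
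\[
\lim_{R\to\infty}R^{2s}\bigl(m-e\cdot\nabla g(Rx)\bigr)=\beta_*\cH_a(x).
\]
\end{thm}

Now let $A=\{a_1,\dots,a_N\}$ with $N\ge2$. Put $e_j=a_j/m$ and $H_j=\beta_*\cH_{a_j}(e_j)>0$. Let $E=\R^{n-1}\setminus\bigcup_j\Omega_{a_j}$, so that $\Gamma=\{(x,h_A(x)):x\in E\}$ is the set of edges.

\begin{thm}[Pyramids]\label{pyramids}
Let $A$ be finite as above.
\begin{enumerate}
\item[(i)] Let $0<s<1$ and let $u_0$ be a front with slope set $A$ and zero set $\{z=g_0(x)\}$. For each $\tau\in\R^N$ there is a front with $g-g_0$ bounded and $g(re_j)-g_0(re_j)\to\tau_j$ as $r\to\infty$, for all $j$.
\item[(ii)] Let $s>1/2$. Every front with slope set $A$ satisfies
\[
g(re_j)=mr+\tau_j+\frac{H_j+o(1)}{2s-1}\,r^{1-2s}\qquad(r\to\infty)
\]
for some $\tau\in\R^N$, and $u\mapsto\tau$ is a bijection from these fronts onto $\R^N$. With $v_\tau=\max_jv_{a_j,\tau_j}$ we have $u>v_\tau$, and $u-v_\tau\to0$ as $\dist(X,\Gamma)\to\infty$.
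\item[(iii)] Let $s\le1/2$. Put $\omega_s(r)=r^{1-2s}/(1-2s)$ if $s<1/2$, and $\omega_{1/2}(r)=\log r$. Every front with slope set $A$ satisfies
\[
\begin{gathered}
g(re_j)=mr-(H_j+o(1))\,\omega_s(r)\qquad(r\to\infty),\\
0\le h_A(x)+g(0)-g(x)\le C\omega_s(2+|x|)\qquad\text{in }\R^{n-1}.
\end{gathered}
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{sharp}
If $s\le1/2$, then $g-h_A$ is unbounded for every nonplanar front, whatever its slope set $A$.
\end{cor}

Theorem \ref{pyramids}(ii) with $n=3$ and $\tau=0$ gives the existence and asymptotics of \cite[Theorem 1.2]{CW}. Conversely, a solution with those asymptotics is a front with $g-h_A$ bounded. So for $s\le1/2$ there is no such solution, although pyramidal fronts exist. We do not prove uniqueness when $s\le1/2$, and we do not claim that the exponent in Theorem \ref{cones}(ii) is optimal.

\section{Motivation}

The computation in this section is formal. Adding a small constant $\eps$ to $f$ changes the planar speed by about $\beta\eps$, as one sees by differentiating the profile equation and comparing with \eqref{corrector}. Far out on a facet, the rest of the cone acts through the kernel $J$ like a constant $\eps=\cH_a(x)$. One therefore expects
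\[
\frac{c}{\sqrt{1+|\nabla g|^2}}\approx k+\beta\cH_a(x).
\]
Linearizing at $\nabla g=a$ gives Theorem \ref{facet}. The loss of slope is integrable along a ray exactly when $s>1/2$. For $s\le1/2$ the front thus sinks without bound below every translate of the pyramid, and it cannot lie above the sub-solution $\max_jv_{a_j,0}$.

We look for the front instead as a limit of solutions of the Cauchy problem with data $\max_jv_{a_j,\tau_j}$. The danger is that some facets disappear in the limit. Radial barriers show that at least one facet survives, with constants independent of the data (Sections \ref{sec:bar} and \ref{sec:planes}). The lemma of Knaster, Kuratowski and Mazurkiewicz \cite{KKM} then selects shifts $\tau_j$ for which all of them survive. For Theorem \ref{facet}, we note that $m-e\cdot\nabla g$ is the quotient of two nonnegative solutions of the linearized equation, and we derive a transport equation for this quotient at large scales (Section \ref{sec:facet}).

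Several of the tools are borrowed. The barriers are of Fife--McLeod type \cite{FM}, and Lemma \ref{radial} is a simple version of the main estimate of \cite{CW}. The sliding argument follows the pattern of \cite{HMR1,BH}. Section \ref{sec:facet} uses perturbed test functions \cite{Ev}, and the proof of Theorem \ref{facet} uses half-relaxed limits \cite{BP}. Correctors for fractional bistable equations appear in the work of Imbert and Souganidis \cite{IS}.

\section{The radial sub- and super-solutions}\label{sec:bar}

Fix $\delta\in(0,1/4)$ and $b>0$ such that $f'\le-2b$ within distance $3\delta$ of $\pm1$. Put
\[
\theta=\frac1{1+s},\qquad \kappa=\frac{2\theta}{1+\theta}=\frac2{2+s},\qquad e_z=(0,1).
\]
We work with the evolution equation
\begin{equation}\label{par}
U_t+\sLap U-cU_z=f(U).
\end{equation}
Its comparison, regularity and compactness properties are recalled in Appendix \ref{sec:basic}.

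Take a smooth function $d_1$ on $\R^n$ with $d_1(X)=|X|$ for $|X|\ge1/2$ and $d_1\le1/2$ elsewhere. Let $d_R(X)=Rd_1(X/R)$.

\begin{lem}\label{radial}
Let $r\ge R\ge1$ and $\mu=\pm(d_R-r)$. Then, with $C_0=C_0(n,s,f)$,
\[
\bigl|\sLap(\Phi(\mu))-k\Phi'(\mu)-f(\Phi(\mu))\bigr|\le C_0R^{-s}\qquad\text{in }\R^n.
\]
\end{lem}

\begin{proof}
Let $\ell$ be the first order Taylor polynomial of $\mu$ at $X$. Since $|D^2\mu|\le C/R$, we have $|\Phi(\mu)-\Phi(\ell)|(X+Y)\le C\min\{1,|Y|^2/R\}$. The integral of this bound against $J$ is $CR^{-s}$. Also
\[
\sLap(\Phi(\ell))(X)=|\nabla d_R(X)|^{2s}\,(k\Phi'+f(\Phi))(\mu(X)).
\]
Where $|\nabla d_R|\neq1$ we have $|\mu|\ge R/2$, and there $k\Phi'+f(\Phi)=O(R^{-2s})$ by Theorem \ref{profile}.
\end{proof}

\begin{prop}\label{barrier}
Let $U$ solve \eqref{par} for $t\ge0$.
\begin{enumerate}
\item[(a)] There are $C$ and $T_0$, depending only on $n,s,f$, with the following property. If $T\ge T_0$ and $U(0,\cdot)\le-1+\delta$ in $B_{kT+CT^\theta}(X+cTe_z)$, then $U(T,X)<-1+\delta$.
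\item[(b)] For each $k'\in(0,k)$ there are $R'$ and $T'$ with the following property. If $U(0,\cdot)\ge1-\delta$ in $B_{R'}(X)$, then $U(T,\cdot)\ge1-\delta$ in $\overline{B_{k'T}}(X-cTe_z)$ for all $T\ge T'$.
\end{enumerate}
\end{prop}

\begin{proof}
Replace $U$ by $U(t,X-cte_z)$, which solves \eqref{par} without the drift term, and center the balls at the origin. By the choice of $\delta$, and since $\Phi'<0$, there is $M$ such that
\[
Mq|\Phi'|\pm\bigl(f(\Phi)-f(\Phi\pm q)\bigr)\ge2bq\qquad\text{for }0\le q\le2\delta .
\]
Let $q(t)=\delta e^{-bt}+C_0R^{-s}/b$, with $R$ so large that $C_0R^{-s}/b\le\delta/4$. Then $q'+2bq\ge C_0R^{-s}$. By Lemma \ref{radial}, as long as $r_\pm(t)\ge R$,
\begin{align*}
W_+&=\Phi(r_+(t)-d_R)+q(t),& r_+'&=-k-Mq,\\
W_-&=\Phi(d_R-r_-(t))-q(t),& r_-'&=k-Mq
\end{align*}
are a super-solution and a sub-solution, respectively.

For (a), take $R=T^\theta$ and $r_+(T)=R$. Since $R^{-s}T=T^\theta$, we have $r_+(0)\le kT+CT^\theta$. Now $W_+(0,\cdot)\ge-1+\delta$ everywhere, and $W_+(0,X)\ge1$ for $|X|\ge r_+(0)+C$. Hence $U\le W_+$, and $W_+(T,0)\le\Phi(R/2)+q(T)<-1+\delta$ for large $T$.

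For (b), fix $R$ so large that also $MC_0R^{-s}/b\le(k-k')/2$, and take $r_-(0)=R+M\delta/b$. Then $r_-(t)\ge R+(k+k')t/2$. We have $W_-(0,\cdot)\le1-\delta$ everywhere and $W_-(0,\cdot)\le-1$ outside some ball $B_{R'}$. Hence $U\ge W_-$. For $|X|\le k'T$ and large $T$, this gives $U(T,X)\ge\Phi(-(k-k')T/2)-q(T)\ge1-\delta$.
\end{proof}

\section{Sliding and monotonicity}

A solution of \eqref{par} is \emph{entire} if it is defined for all $t\in\R$. It has \emph{interface} $\psi(t,x)$ if $U\to\mp1$ as $z-\psi(t,x)\to\pm\infty$, uniformly in $(t,x)$. We write $U^\sigma(t,x,z)=U(t,x,z+\sigma)$.

\begin{lem}\label{tails}
Let $U$ and $V$ be entire solutions. Suppose that wherever $U>V$, both values lie in $[-1,-1+\delta]$ or both lie in $[1-\delta,1]$. Then $U\le V$.
\end{lem}

\begin{proof}
The difference $D=U-V$ satisfies $D_t+\sLap D-cD_z\le-2bD$ on $\{D>0\}$. Suppose $\sup D>0$. Translate along a maximizing sequence and pass to the limit. The limit attains a positive maximum, where the left side is nonnegative and the right side is negative. This is impossible.
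\end{proof}

\begin{lem}\label{slide}
Let $U$ and $V$ be entire solutions with the same interface $\psi$. There is $\sigma_*\in\R$ such that $U^\sigma\le V$ for all $\sigma\ge\sigma_*$. Moreover, there are points $(t_i,x_i,z_i)$, with $z_i-\psi(t_i,x_i)$ bounded, such that the translates of $U^{\sigma_*}$ and of $V$ by these points converge to the same limit.
\end{lem}

\begin{proof}
Choose $L$ so that $U,V\ge1-\delta$ for $z-\psi\le-L$ and $U,V\le-1+\delta$ for $z-\psi\ge L$. Lemma \ref{tails} gives $U^\sigma\le V$ for $\sigma\ge2L$. Let $\sigma_*$ be the infimum of those $\sigma_0$ such that $U^\sigma\le V$ for all $\sigma\ge\sigma_0$. It is finite, because $U^\sigma\to1$ as $\sigma\to-\infty$.

Suppose that $\sup(U^{\sigma_*}-V)<0$ on the strip $|z-\psi|\le L+|\sigma_*|+1$. As $U_z$ is bounded, the same holds for all $\sigma$ near $\sigma_*$. Lemma \ref{tails} then gives $U^\sigma\le V$ for such $\sigma$, contradicting the definition of $\sigma_*$. So $U^{\sigma_*}-V\to0$ along a sequence of points of the strip. The limits of the translates are ordered and agree at one point, hence they coincide.
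\end{proof}

\begin{cor}\label{shift}
Let $U$ be entire with interface $\psi$, and let $(T,\xi)\in\R\times\R^{n-1}$. Suppose that $\psi(t+T,x+\xi)-\psi(t,x)$ is bounded and that
\[
\sup_{t,x}\bigl[\psi(t+lT,x+l\xi)-\psi(t,x)\bigr]\le l\sigma+o(l)\qquad\text{as }l\to\infty.
\]
Then $U(t+T,x+\xi,z+\zeta)\le U(t,x,z)$ for all $\zeta\ge\sigma$.
\end{cor}

\begin{proof}
Apply Lemma \ref{slide} to $U(\cdot+T,\cdot+\xi,\cdot)$ and $U$. The limit $U_\infty$ is invariant under translation by $(T,\xi,\sigma_*)$ and has a zero $(0,0,z')$. So it also vanishes at $(lT,l\xi,z'+l\sigma_*)$ for each integer $l\ge1$. The set $\{|U|\le1/2\}$ lies in a strip $|z-\psi|\le L$. Taking $i$ large, we get
\[
l\sigma_*\le\psi(t_i+lT,x_i+l\xi)-\psi(t_i,x_i)+2L\le l\sigma+o(l).
\]
Thus $\sigma_*\le\sigma$.
\end{proof}

For a nonempty compact set $B\subset\Sm$, we call $U$ \emph{$B$-monotone} if it is nondecreasing in $t$ and $U(t,X+Y)\le U(t,X)$ for all $Y\in K_B$. This property persists when $B$ is enlarged.

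\begin{lem}\label{lip}
Every front is $\Sm$-monotone and satisfies $u_z<0$.
\end{lem}

\begin{proof}
Fix $k'\in(0,k)$, put $m'=\sqrt{c^2-k'^2}/k'$, and take $R',T'$ from Proposition \ref{barrier}(b). If $u(X_i)\to1$, then the translates $u(\cdot+X_i)$ tend to $1$ locally uniformly, by the strong comparison principle. Hence there is $L$ such that $u\ge1-\delta$ in $B_{R'}(X_0)$ for every point $X_0=(x_0,\psi(x_0)-L)$.

It follows that $u\ge1-\delta$ on all the closed balls $\overline{B_{k'T}}(X_0-cTe_z)$ with $T\ge T'$. These balls are inscribed in the cone $X_0+\{z\le-m'|x|\}$, and they cover it up to a bounded set. Therefore $\psi(x)\ge\psi(x_0)-m'|x-x_0|-C(k')$ for all $x$ and $x_0$. Corollary \ref{shift} gives $u(x+\xi,z+\zeta)\le u(x,z)$ for $\zeta\ge m'|\xi|$. Now let $k'\to k$. Finally, $-u_z\ge0$ is a nontrivial solution of the linearized equation, so it is positive by \eqref{resolvent}.
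\end{proof}

\begin{lem}\label{width}
Let $U$ be an $\Sm$-monotone entire solution that takes the value $-1+\delta$. Then each $U(t,x,\cdot)$ decreases strictly from $1$ to $-1$. The function $\gamma$ defined by
\begin{equation}\label{gamma}
U(t,x,\gamma(t,x))=-1+\delta
\end{equation}
is an interface of $U$, with a rate of convergence depending only on $n,s,f,c$.
\end{lem}

\begin{proof}
The $\Sm$-monotone entire solutions with $U(0,0,0)=-1+\delta$ form a compact family $\mathcal E$. For $U\in\mathcal E$, the limits $U_\pm(t)=\lim_{z\to\pm\infty}U(t,x,z)$ do not depend on $x$. They are nondecreasing solutions of $y'=f(y)$, so $f(U_\pm)\ge0$. Since $U_+(0)\le-1+\delta\le U_-(0)$, we get $U_+\equiv-1$ and $U_-\ge\alpha$. By the strong comparison principle, $U$ is strictly decreasing in $z$. In particular $\gamma$ is well defined.

Suppose $U_-\not\equiv1$. Then $U_-(t)\to\alpha$ as $t\to-\infty$. Translating by $(t_i,0,\gamma(t_i,0))$ with $t_i\to-\infty$, we obtain $V\in\mathcal E$ with $V\le\alpha$. The function $V_0=V(0,\cdot)$ has supremum $\alpha$, because $V_-\ge\alpha$. It also satisfies
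\[
\sLap V_0=\bigl(f(V)-V_t+cV_z\bigr)\big|_{t=0}\le0 .
\]
Hence $V_0\le P_t*V_0$ for all $t>0$, where $P_t$ is the fractional heat kernel. Now $V_0\le-1+\delta$ on the cone $K_{\Sm}$. By scaling, $P_t*\one_{K_{\Sm}}$ tends pointwise to a constant $\omega>0$ as $t\to\infty$. So $V_0\le(1-\omega)\alpha+\omega(-1+\delta)<\alpha$, a contradiction.

Thus $U(0,0,z)\to\mp1$ monotonically as $z\to\pm\infty$, for each $U\in\mathcal E$. By Dini's theorem the convergence is uniform on $\mathcal E$. This gives the last assertion.
\end{proof}

\section{The approximate supporting planes}\label{sec:planes}

\begin{prop}\label{planes}
There are $C$ and $t_1$, depending only on $n,s,f,c$, with the following property. Let $U$ be a $B$-monotone solution of \eqref{par} for $t\ge0$, such that each $U(t,x,\cdot)$ decreases strictly from $1$ to $-1$. Define $\gamma$ by \eqref{gamma}. Then
\begin{equation}\label{time}
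0\le\gamma(t,x)-\gamma(t-T,x)\le CT^\theta\qquad\text{for }t_1\le T\le t.
\end{equation}
Moreover, for each $t\ge t_1$ and each $x_0$ there is $a\in B$ such that
\begin{equation}\label{support}
\gamma(t,x_0+y)\ge\gamma(t,x_0)+a\cdot y-C(1+|y|)^\kappa\qquad\text{for }|y|\le\sqrt t.
\end{equation}
\end{prop}

\begin{proof}
The function $\gamma$ is nondecreasing in $t$, and
\begin{equation}\label{hB}
\gamma(t,x+\xi)-\gamma(t,x)\le h_B(\xi)\le m|\xi|.
\end{equation}

Let $T_0\le T\le t$. We apply Proposition \ref{barrier}(a) between the times $t-T$ and $t$, at the point $(x,\gamma(t,x))$. Its conclusion fails there, so there is $(\xi,\zeta)$ with
\[
|(\xi,\zeta-cT)|\le kT+CT^\theta,\qquad \gamma(t-T,x+\xi)>\gamma(t,x)+\zeta .
\]
Hence $m|\xi|\ge\zeta\ge(c-k)T-CT^\theta$. So $|\xi|\ge c_1T$ for $T\ge T_1$, with suitable constants $c_1>0$ and $T_1$. Since $\sqrt{1+m^2}=c/k$, the Cauchy--Schwarz inequality gives $m|\xi|+cT-\zeta\le cT+CT^\theta$. Therefore
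\begin{equation}\label{step}
\gamma(t-T,x+\xi)\ge\gamma(t,x)+m|\xi|-CT^\theta .
\end{equation}
Together with \eqref{hB}, this proves \eqref{time}.

Fix $t\ge T_1$ and put $G(y)=\gamma(t,x_0+y)-\gamma(t,x_0)$. Let $1\le R\le c_1t$. Use \eqref{step} with $T=\max\{T_1,R/c_1\}$, and replace $t-T$ by $t$ on its left side. By \eqref{hB}, the inequality persists when $\xi$ is shortened to length $R$. So for every $y$ there is a unit vector $\omega$ with
\[
G(y+R\omega)\ge G(y)+mR-CR^\theta .
\]
Let $2^I\le c_1t<2^{I+1}$. Starting from $y_0=0$, we obtain points $y_{i+1}=y_i+2^i\omega_i$, for $0\le i\le I$, with $|\omega_i|=1$ and
\[
G(y_{i+1})\ge G(y_i)+m2^i-C2^{i\theta}.
\]
Adding two consecutive inequalities and using \eqref{hB}, we find $|\omega_i+2\omega_{i+1}|\ge3-C2^{i(\theta-1)}$. As $|\omega_i+2\omega_{i+1}|^2=9-2|\omega_i-\omega_{i+1}|^2$, it follows that
\[
|\omega_i-\omega_{i+1}|\le C2^{i(\theta-1)/2}.
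\]
Also $h_B(\omega_I)\ge m-C2^{I(\theta-1)}$ by \eqref{hB}. Choose $a\in B$ with $a\cdot\omega_I=h_B(\omega_I)$. Then
\[
|a-m\omega_I|^2=2m(m-a\cdot\omega_I)\le C2^{I(\theta-1)},
\]
and so $|a-m\omega_i|\le C2^{i(\theta-1)/2}$ for all $i\le I$. Summing, with $R=2^i$ and $i\le I$, we get
\[
|y_i|\le R,\qquad G(y_i)\ge mR-CR^\theta,\qquad|my_i-Ra|\le CR^{(1+\theta)/2}.
\]
For any $y$ we have
\[
|y_i-y|\le\frac{|y_i-y|^2+R^2}{2R}\le R-\frac{y_i\cdot y}R+\frac{|y|^2}{2R}.
\]
Consequently
\[
G(y)\ge G(y_i)-m|y_i-y|\ge a\cdot y-C\Bigl(R^\theta+|y|R^{\frac{\theta-1}2}+\frac{|y|^2}R\Bigr).
\]
Choose $R$ comparable to $(1+|y|)^{2/(1+\theta)}$. This is allowed for $|y|\le\sqrt t$ and $t$ large, and it gives \eqref{support}.
\end{proof}

Let $u$ be a front, and let $\{z=\gamma(x)\}$ be its level set $\{u=-1+\delta\}$. Then $g-\gamma$ is bounded. We call $a\in\Sm$ a \emph{slope at $x_0$} if, with the constant of Proposition \ref{planes},
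\begin{equation}\label{slope}
\gamma(x_0+y)\ge\gamma(x_0)+a\cdot y-C(1+|y|)^\kappa\qquad\text{for all }y .
\end{equation}
By Lemma \ref{lip} and Proposition \ref{planes} with $t\to\infty$, there is a slope at every point.

\begin{proof}[Proof of Theorem \ref{cones}(i)]
Let $A$ be the closure of the set of all slopes at all points. Applying \eqref{slope} at $x+\xi$ with $y=-\xi$, we obtain
\[
\gamma(x+\xi)-\gamma(x)\le h_A(\xi)+C(1+|\xi|)^\kappa .
\]
By Corollary \ref{shift}, $u$ is $A$-monotone. In particular $g\le g(0)+h_A$. On the other hand, \eqref{slope} gives $g(y)\ge a\cdot y-o(|y|)$ for every slope $a$. Finitely many slopes approximate $A$ as closely as we wish, so $g\ge h_A-o(|y|)$. The set $A$ is unique because $A=\{a\in\Sm:h_A(a)=m^2\}$.
\end{proof}

\section{The main estimate on a facet}\label{sec:facet}

Let $u,A,a,e$ be as in Theorem \ref{facet}, and write $\Omega=\Omega_a$. Constants may now depend on $u$. Put
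\[
\cL=\sLap-c\,\partial_z-f'(u),\qquad p=-u_z,\qquad w=-(e\cdot\nabla_xu+mu_z),\qquad\rho=\frac wp .
\]
Then $\cL p=\cL w=0$. By Lemma \ref{lip}, $0\le\rho\le2m$. On $\{u=0\}$ we have $\rho=m-e\cdot\nabla g$.

The set $S=\{|u|\le1-\delta\}$ lies within bounded vertical distance of the graph of $g$. Limits of translates of $u$ by points of $S$ are again fronts, so $\inf_Sp>0$. Since $\int p\,dz=2$, the integral of $p$ over any ball of radius $r$ is at most $Cr^{n-1}$. Hence
\begin{equation}\label{far}
\int_{|Y|>T}|Y|^j\,p(X+Y)J(Y)\,dY\le CT^{j-1-2s}\qquad(j=0,1).
\end{equation}

Let $\nu=\frac kc(-a,1)$ be the unit normal of the facet. Let $\Pi X=x+\frac kc(\nu\cdot X)a$, which is the $x$-component of the orthogonal projection of $X$ onto $\nu^\perp$. Below, $\Sigma$ denotes any closed cone contained in $\Omega\cup\{0\}$.

\begin{lem}\label{flat}
If $x_i\in\Sigma$ and $|x_i|\to\infty$, then $u(X+(x_i,g(x_i)))\to\Phi(\nu\cdot X)$ in $C^2_{\rm loc}$. In particular, as $|x|\to\infty$ in $\Sigma$, we have $\nabla g\to a$, and $\rho\to0$ on $S$.
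\end{lem}

\begin{proof}
Pass to a subsequence along which $x_i/|x_i|\to x_\infty\in\Omega$ and the translates converge to a front $u_\infty$. Fix $y_0$, and let $a_i$ be a slope at $x_i+y_0$. Rescaling \eqref{slope} by $|x_i|$, we see that any limit point $a'$ of $(a_i)$ satisfies
\[
h_A(x_\infty+y)\ge h_A(x_\infty)+a'\cdot y\qquad\text{for all }y.
\]
As $h_A(x)=a\cdot x$ near $x_\infty$, this forces $a'=a$. So $a$ is a slope of $u_\infty$ at every point $y_0$. By Corollary \ref{shift}, $u_\infty$ is $\{a\}$-monotone, and hence depends only on $\nu\cdot X$. Theorem \ref{profile} identifies the limit.
\end{proof}

We call a sequence $(X_i,R_i)$ \emph{admissible} if $X_i=(x_i,z_i)\in S$, $R_i\to\infty$, and the balls $\{|x-x_i|\le2R_i\}$ lie in a fixed cone $\Sigma$. We then write $B_i=\overline{B_{R_i}}(X_i)$ and $B_i'=\overline{B_{R_i/2}}(X_i)$.

\begin{lem}\label{comm}
Let $(X_i,R_i)$ be admissible. Let $\varphi\in C_b^2(\R^{n-1})$, and put $\varphi_i(X)=\varphi(\Pi(X-X_i)/R_i)$. Let $\Theta\in C^2([-1,1])$ satisfy $|L_0(\Theta\circ\Phi)-1-\beta\Phi'|\le\eta$. Then $R_i\cL(\varphi_ip)$ and $\cL(\Theta(u))$ are bounded on $\R^n$, uniformly in $i$. Uniformly on $B_i$,
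\begin{gather}
R_i\cL(\varphi_ip)=-\frac{k^2m}c\;e\cdot\nabla\varphi\Bigl(\frac{\Pi(X-X_i)}{R_i}\Bigr)\,p+o(1),\label{c1}\\
\Bigl|\cL(\Theta(u))-1+\frac{c\beta}k\,p\Bigr|\le\eta+o(1).\label{c2}
\end{gather}
\end{lem}

\begin{proof}
Since $\cL p=0$,
\[
R_i\cL(\varphi_ip)=-cR_i(\partial_z\varphi_i)p+\PV\int R_i\bigl(\varphi_i(X)-\varphi_i(X+Y)\bigr)p(X+Y)J(Y)\,dY .
\]
The first term is the main term of \eqref{c1}, because $\partial_z\Pi X=(k/c)^2a$. For $|Y|\le1$, the even part of the integrand is $O(|Y|^2J(Y))$. By \eqref{far}, the region $|Y|>T$ contributes $O(T^{-2s})$. This proves the uniform bound, and it allows us to pass to the limit in the integral. The bound on $\cL(\Theta(u))$ follows from $u\in C^2_b$.

Take any points $Y_i\in B_i$. By Lemma \ref{flat}, along a subsequence $u(\cdot+Y_i)$ tends to $\pm1$ or to a translate of $\Phi(\nu\cdot X)$. In each case $p(\cdot+Y_i)$ tends to a function $p_\infty(\nu\cdot Y)$. The integral at $Y_i$ then tends to
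\[
-\PV\int(\xi\cdot\Pi Y)\,p_\infty(\nu\cdot Y)J(Y)\,dY
\]
for some $\xi\in\R^{n-1}$. This vanishes, since the integrand is odd under $Y\mapsto2(\nu\cdot Y)\nu-Y$. So \eqref{c1} holds.

Along the same subsequence, the expression inside the absolute value in \eqref{c2} tends to a value of $L_0(\Theta\circ\Phi)-1-\beta\Phi'$, or to its limit at $\pm\infty$. This proves \eqref{c2}.
\end{proof}

\begin{prop}[Main estimate]\label{touch}
Let $(X_i,R_i)$ be admissible, and let $C^{-1}R_i^{-2s}\le\eps_i\le C$. Let $\varphi$ be $C^2$ near the closed unit ball of $\R^{n-1}$, and fix a sign $\pm$. Suppose that, uniformly for $X\in S$ with $|x-x_i|\le R_i$,
\begin{equation}\label{hyp}
\pm\Bigl[\frac{\rho(X)-\rho(X_i)}{\eps_i}-\varphi\Bigl(\frac{x-x_i}{R_i}\Bigr)+\varphi(0)\Bigr]\le o(1).
\end{equation}
Suppose also that the limit
\[
F=\lim_{i\to\infty}\frac{R_i}{\eps_i}\int_{\R^n\setminus B_i'}w(Y)J(Y-X_i)\,dY
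\]
exists. Then $\pm\bigl[-e\cdot\nabla\varphi(0)-\beta_*F\bigr]\le0$.
\end{prop}

\begin{proof}
Note that $F$ is finite by \eqref{far}. Suppose the conclusion fails. Choose $\eta>0$ so small that $F'=F\pm3\eta$ satisfies
\[
\pm\bigl[-e\cdot\nabla\varphi(0)-\beta_*F'\bigr]>0 .
\]
Replace $\varphi$ by a function in $C^2_b(\R^{n-1})$ that equals $\varphi(y)-\varphi(0)\pm|y|^2$ on the unit ball. By Lemma \ref{corr}, there is $\Theta$ with $|F'|\,|L_0(\Theta\circ\Phi)-1-\beta\Phi'|\le\eta$. Put
\[
W_i=\varphi_ip+R_i^{-1}F'\Theta(u).
\]
By Lemma \ref{comm}, $|\cL W_i|\le C/R_i$ in $\R^n$. Since $(k^2m/c)\beta_*=c\beta/k$, the same lemma shows that for every small $r>0$,
\begin{equation}\label{strict}
\pm R_i\cL W_i\ge\pm F'-\eta-o(1)=\pm F+2\eta-o(1)\qquad\text{in }B_{rR_i}(X_i).
\end{equation}

\emph{Step 1: contact on $S$.} Choose $\sigma_i\in\R$ so that
\[
Z_i=\pm\Bigl(\frac{w-\sigma_ip}{\eps_i}-W_i\Bigr)
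\]
has maximum $0$ on $S\cap B_i$, attained at a point $X_i'$. On $S\cap B_i$, Lemma \ref{flat} gives $\nu\cdot(X-X_i)=o(R_i)$. So $W_i/p=\varphi((x-x_i)/R_i)+o(1)$ there. By \eqref{hyp} and the added quadratic term, $|X_i'-X_i|=o(R_i)$. Since $\rho(X_i')\to0$ and $\eps_i\le C$, it follows that $\sigma_i\to0$.

\emph{Step 2: a bound off $S$.} We have $|\cL Z_i|\le C/R_i$ in $\R^n$. Also $Z_i\le0$ on $S\cap B_i$, and $Z_i\le Cp/\eps_i$ on $S$. Lemma \ref{green} and \eqref{far} give
\[
Z_i\le\frac C{R_i}+\frac C{\eps_i}R_i^{-1-2s}\le\frac{C_1}{R_i}\qquad\text{in }B_i'.
\]

\emph{Step 3: contact in the ball.} Take $\chi\in C^2_b(\R^n)$ with $\chi\ge0$, $\chi(0)=0$ and $\chi>C_1$ outside $B_{r/2}(0)$. Put $\chi_i(X)=R_i^{-1}\chi((X-X_i')/R_i)$. The maximum of $Z_i-\chi_i$ over $B_i'$ is nonnegative, as one sees at $X_i'$. By Step 2 it is attained at a point $X_i''\in B_{rR_i}(X_i)$, for large $i$.

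At this point $Z_i\ge0$. Either $X_i''\notin S$, and then $f'(u)<0$, or $X_i''\in S$, and then $Z_i=0$. In both cases $-f'(u)Z_i\ge0$ at $X_i''$. Moreover $\partial_zZ_i(X_i'')=O(R_i^{-2})$, and
\[
Z_i(X_i'')-Z_i(Y)\ge\chi_i(X_i'')-\chi_i(Y)\qquad\text{for }Y\in B_i'.
\]
The principal value integral over $B_i'$ of the right side against $J(Y-X_i'')$ is $O(R_i^{-1-2s})$. Therefore
\[
R_i\cL Z_i(X_i'')\ge-R_i\int_{\R^n\setminus B_i'}Z_i(Y)J(Y-X_i'')\,dY-o(1).
\]
By \eqref{far}, the term $\sigma_ip/\eps_i$ contributes $O(|\sigma_i|)$ to the right side. The term $W_i$ contributes $O(R_i^{-2s})$. Outside $B_i'$ we have $J(Y-X_i'')=(1+O(r))J(Y-X_i)$, and $w\ge0$. Hence
\[
R_i\cL Z_i(X_i'')\ge\mp F-Cr-o(1),
\]
with $C$ independent of $r$. But $R_i\cL Z_i=\mp R_i\cL W_i\le\mp F-2\eta+o(1)$ at $X_i''$, by \eqref{strict}. This is a contradiction when $r$ is small.
\end{proof}

Any compact subset of $\Omega$ lies in a polyhedral cone
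\begin{equation}\label{poly}
\cC=\{\ell_1>0,\dots,\ell_q>0\},\qquad e\in\cC,\qquad\overline{\cC}\subset\Omega\cup\{0\},
\end{equation}
where the $\ell_l$ are linear forms of norm one. Note that $\ell_l(e)>0$ for each $l$.

\begin{lem}\label{apriori}
For each such cone there is $M$ such that $\rho(X)\le M\sum_l\ell_l(x)^{-2s}$ whenever $X\in S$ and $x\in\cC$.
\end{lem}

\begin{proof}
Suppose that this fails for a sequence $M_i\to\infty$. The function $\rho$ is bounded, and by Lemma \ref{flat} it tends to $0$ at infinity on $\{X\in S:x\in\cC\}$. So $\rho-M_i\sum_l\ell_l^{-2s}$ attains a positive maximum on this set, at a point $X_i$.

Put $R_i=\frac12\min_l\ell_l(x_i)$ and $\eps_i=M_iR_i^{-2s}$. Then $\eps_i\le2^{2s}\rho(X_i)\le8m$. Hence $R_i\to\infty$, and $(X_i,R_i)$ is admissible. Along a subsequence, $\ell_l(x_i)/R_i\to\lambda_l\in[2,\infty]$, with $\lambda_l=2$ for some $l$. Condition \eqref{hyp} then holds with the sign $+$ and
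\[
\varphi(y)=\sum_{l:\,\lambda_l<\infty}(\lambda_l+\ell_l(y))^{-2s}.
\]
By \eqref{far}, $F\le\lim C/M_i=0$. Proposition \ref{touch} gives $e\cdot\nabla\varphi(0)\ge0$. This is false, because $\ell_l(e)>0$.
\end{proof}

\section{Proof of the main results}

We use the lemma of \cite{KKM} in the following form. Let $D_1,\dots,D_N$ be closed subsets of the simplex $\{\lambda\in\R^N:\lambda_j\ge0,\ \sum\lambda_j=1\}$. If each $\lambda$ in the simplex lies in some $D_j$ with $\lambda_j>0$, then $\bigcap_jD_j\ne\emptyset$.

\begin{proof}[Proof of Theorem \ref{cones}(ii)]
Let $B=\{a_1,\dots,a_N\}\subset A$ and $t\ge t_1$. For $\lambda$ in the simplex, let $U_\lambda$ solve \eqref{par} with the initial datum
\[
\max_{j:\,\lambda_j>0}v_{a_j,\log\lambda_j}.
\]
This datum depends continuously on $\lambda$, locally uniformly in $X$, because $v_{a,\tau}\to-1$ as $\tau\to-\infty$.

By comparison, $U_\lambda$ lies above each planar front in the maximum. So it lies above its own datum, and it is nondecreasing in time. The datum is nonincreasing in the directions of $K_{B_\lambda}$, where $B_\lambda=\{a_j:\lambda_j>0\}$. Hence $U_\lambda$ is $B_\lambda$-monotone. By strong comparison and continuous dependence, applied to translates in $z$, each $U_\lambda(t,x,\cdot)$ decreases strictly from $1$ to $-1$. It follows that the level $\gamma_\lambda(t,x)$, defined by \eqref{gamma}, is continuous in $\lambda$.

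Let $D_j$ be the closed set of those $\lambda$ for which
\[
\gamma_\lambda(t,y)-\gamma_\lambda(t,0)\ge a_j\cdot y-C(1+|y|)^\kappa\qquad\text{for all }|y|\le\sqrt t,
\]
with the constant of Proposition \ref{planes}. That proposition, applied with $B_\lambda$, shows that each $\lambda$ lies in some $D_j$ with $\lambda_j>0$. So there is $\lambda\in\bigcap_jD_j$, and for it
\begin{equation}\label{allfacets}
\gamma_\lambda(t,y)-\gamma_\lambda(t,0)\ge h_B(y)-C(1+|y|)^\kappa\qquad\text{for }|y|\le\sqrt t .
\end{equation}
The constant $C$ does not depend on $B$ or $t$.

Now take an increasing sequence of finite sets $B$ whose union is dense in $A$, and a sequence of times $t\to\infty$. Translate the corresponding solutions $U_\lambda$ by $(t,0,\gamma_\lambda(t,0))$. A subsequence converges to an $A$-monotone entire solution $U$ with $U(0,0,0)=-1+\delta$. By Lemma \ref{width}, $U$ is strictly decreasing in $z$ and has interface $\gamma$. In particular the translated levels converge to $\gamma$, and \eqref{allfacets} gives
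\[
\gamma(0,y)\ge h_A(y)-C(1+|y|)^\kappa\qquad\text{for all }y.
\]

Estimate \eqref{time} applies to every time translate of $U$. Thus $0\le\gamma(t+T,x)-\gamma(t,x)\le C(1+T)^\theta$ for all $T\ge0$. Corollary \ref{shift}, with $\xi=0$ and $\sigma=0$, gives $U(t+T,\cdot)\le U(t,\cdot)$. As $U$ is also nondecreasing in $t$, it does not depend on $t$. So it is a front.

By Lemma \ref{width}, $|g-\gamma|\le C(n,s,f,c)$. Translate in $z$ so that $g(0)=0$. The lower bound on $g$ follows, and $g\le h_A$ by $A$-monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{facet}]
Write $\cH=\cH_a$. For $x_0\in\Omega$, let $\rho^+(x_0)$ and $\rho^-(x_0)$ be the upper and lower limits of $R^{2s}\rho(X)$ as $R\to\infty$, with $X\in S$ and $x/R\to x_0$. These functions are upper and lower semicontinuous, respectively, and homogeneous of degree $-2s$. They are locally bounded by Lemma \ref{apriori}. It suffices to prove that $\rho^+\le\beta_*\cH\le\rho^-$.

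We claim that if $\phi$ is smooth and $\pm(\rho^\pm-\phi)$ has a local maximum at $x_0$, then
\begin{equation}\label{transport}
\pm\,e\cdot\nabla(\beta_*\cH-\phi)(x_0)\le0 .
\end{equation}
Choose $L_i\to\infty$ and $X_i\in S$ with $x_i/L_i\to x_0$ and $L_i^{2s}\rho(X_i)\to\rho^\pm(x_0)$. For a small fixed $r>0$, put
\[
R_i=rL_i,\qquad\eps_i=L_i^{-2s},\qquad\varphi(y)=\phi(x_0+ry).
\]
The sequence $(X_i,R_i)$ is admissible, and \eqref{hyp} holds by the definition of $\rho^\pm$.

To compute $F$, consider the nonnegative measures
\[
d\mu_i=L_iw(L_iY)\,dY=-\partial_{(e,m)}\bigl[u(L_iY)\bigr].
\]
Since $w\le2mp$, they give mass at most $C\varrho^{n-1}$ to every ball of radius $\varrho$. By Theorem \ref{cones}(i), $u(L_iY)\to1-2\cdot\one_{K_A}$ almost everywhere. The half-space $K_{\{a\}}$ is invariant in the direction $(e,m)$. Hence $\mu_i$ converges weakly to
\[
\mu=-2\,\partial_{(e,m)}\one_D,\qquad D=K_{\{a\}}\setminus K_A .
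\]
This measure vanishes on $\Omega\times\R$. Also $X_i/L_i\to X_0=(x_0,a\cdot x_0)$. The mass bound controls the tails of the integrals, so
\[
F=r\int J(Y-X_0)\,d\mu(Y)=2r\int_D\partial_{(e,m)}J(Y-X_0)\,dY=-r\,e\cdot\nabla\cH(x_0).
\]
Proposition \ref{touch} now yields \eqref{transport}.

Let $\cC$ be as in \eqref{poly}, let $\eta>0$, and put $\phi=\beta_*\cH\pm\eta\sum_l\ell_l^{-3}$. On $\overline\cC$, both $\rho^\pm$ and $\cH$ are $O(|x|^{-2s})$. So $\pm(\rho^\pm-\phi)$ tends to $-\infty$ at $\partial\cC$, including the vertex, and its upper limit at infinity is at most $0$. If it were positive somewhere, it would attain a maximum at some $x_0\in\cC$. There
\[
\pm\,e\cdot\nabla(\beta_*\cH-\phi)=3\eta\sum_l\ell_l(x_0)^{-4}\ell_l(e)>0,
\]
contradicting \eqref{transport}. We conclude by letting $\eta\to0$ and varying $\cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pyramids}]
(i) For $L>0$ put
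\[
u_j^\pm(x,z)=u_0(x\pm Le_j,\ z\pm mL-\tau_j).
\]
For $j\neq l$ we have $h_A(e_j+e_l)<2m$. So if $L$ is large, the vector $(L(e_j+e_l),\,2mL-\tau_j+\tau_l)$ lies in $K_A$ for all $j$ and $l$. Since $u_0$ is $A$-monotone, $u_j^+\le u_l^-$ for all $j$ and $l$.

The solution of \eqref{par} with datum $\max_ju_j^+$ therefore increases to a solution $u$ of \eqref{eq} with $u_j^+\le u\le u_j^-$ for all $j$. This is a front, and
\[
g_0(x+Le_j)-mL+\tau_j\le g(x)\le g_0(x-Le_j)+mL+\tau_j .
\]
So $g-g_0$ is bounded. By Lemma \ref{flat}, $g(re_j)-g_0(re_j)\to\tau_j$.

(ii) Theorem \ref{facet} gives
\begin{equation}\label{ray}
\frac d{dr}\bigl(mr-g(re_j)\bigr)=(H_j+o(1))\,r^{-2s}.
\end{equation}
For $s>1/2$, integration gives the stated expansion. The map $u\mapsto\tau$ is onto, by (i) and Theorem \ref{cones}(ii).

By monotonicity and Lemma \ref{flat},
\[
u(X)\ge\lim_{r\to\infty}u(X+r(e_j,m))=v_{a_j,\tau_j}(X).
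\]
The inequality is strict by strong comparison, since $u$ is not planar. Thus $u>v_\tau$, and $g-h_A$ is bounded.

Let $x\in\Omega_{a_j}$ with $\dist(x,E)>r$. Then $x-re_j\in\Omega_{a_j}$, so $(x-re_j,\,a_j\cdot x-mr)\in K_A$. Hence
\[
u(x,z)\le u(re_j,\ mr+z-a_j\cdot x)=v_{a_j,\tau_j}(x,z)+o(1),
\]
uniformly as $r\to\infty$. So $u-v_\tau\to0$ as $\dist(x,E)\to\infty$. If instead $\dist(x,E)$ stays bounded and $\dist(X,\Gamma)\to\infty$, then $|z-h_A(x)|\to\infty$. In that case $u$ and $v_\tau$ approach the same value $\pm1$. This proves the asymptotics.

Suppose that $u_1$ and $u_2$ have the same $\tau$. Both have interface $h_A$. Let $\sigma_*$ and $X_i=(x_i,z_i)$ be given by Lemma \ref{slide} for $U=u_1$ and $V=u_2$. We may assume that $x_i\in\overline{\Omega_{a_j}}$ for a fixed $j$, and that $z_i-a_j\cdot x_i\to\zeta$. Note that $\dist(x_i+re_j,E)\ge r\dist(e_j,E)$. Evaluate $u_1^{\sigma_*}-u_2$ at $X_i+r(e_j,m)$, and let first $i\to\infty$ and then $r\to\infty$. We get
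\[
\Phi\bigl(\tfrac kc(\zeta+\sigma_*-\tau_j)\bigr)=\Phi\bigl(\tfrac kc(\zeta-\tau_j)\bigr).
\]
So $\sigma_*=0$ and $u_1\le u_2$. By symmetry $u_1=u_2$.

(iii) The expansion follows by integrating \eqref{ray}. The bound $g\le g(0)+h_A$ holds by $A$-monotonicity. Choose $M$ so that $M|x|e_j-x\in\overline{\Omega_{a_j}}$ for all $x$ and $j$. If $h_A(x)=a_j\cdot x$ and $r=M|x|$, then $g(re_j)\le g(x)+a_j\cdot(re_j-x)$. That is,
\[
h_A(x)-g(x)\le mr-g(re_j),
\]
which gives the remaining bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
Suppose that $u$ is nonplanar and that $g-h_A$ is bounded. An $\{a\}$-monotone front is planar, so $A$ contains a two-point set $B$. For $a\in B$ we have $g(x)\ge a\cdot x-C$. If $\sigma$ is large, then $u\ge1-\delta$ wherever $v_{a,-\sigma}>-1+\delta$. Lemma \ref{tails} gives
\[
v:=\max_{a\in B}v_{a,-\sigma}\le u .
\]
The solution of \eqref{par} with datum $v$ increases to a $B$-monotone solution $u_*$ of \eqref{eq} with $v\le u_*\le u$. By Lemma \ref{width}, $u_*$ is a front. Its zero set satisfies $h_B-\sigma\le g_*\le g_*(0)+h_B$. This contradicts Theorem \ref{pyramids}(iii).
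\end{proof}

\appendix

\section{Properties of the linear and parabolic equations}\label{sec:basic}

The kernel $P_t$ of $e^{-t\sLap}$ is positive, radial and self-similar, and it has mass one. By \cite{BG},
\[
P_t(X)\le C\min\{t^{-n/2s},\,t|X|^{-n-2s}\}.
\]
The kernel associated with $\sLap-c\,\partial_z$ is the translate $\tilde P_t(X)=P_t(X+cte_z)$. We use the following standard consequences of Duhamel's formula.

Continuous data with values in $[-1,1]$ give a unique solution of \eqref{par}. It depends continuously on the data, for locally uniform convergence. The comparison principle holds for bounded sub- and super-solutions. Distinct ordered data give strictly ordered solutions for $t>0$. Hence two ordered entire solutions that agree at one point coincide.

For $t\le1$, convolution with $\tilde P_t$ gains $\varrho$ derivatives in the H\"older scale, at the cost of a factor $Ct^{-\varrho/2s}$. The translation plays no role in this estimate, so it holds for every $s$. Since $f\in C^2$, iteration bounds $U(t,\cdot)$ in $C^\varrho(\R^n)$ for each $\varrho<2+2s$, uniformly for $t\ge1$. Thus translates of solutions are locally precompact, and one can pass to the limit in each term of the equation. Also, first derivatives of solutions of \eqref{eq} solve the linearized equation pointwise.

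For $\Lambda>0$ let $G_\Lambda=\int_0^\infty e^{-\Lambda t}\tilde P_t\,dt$. This kernel is positive and has mass $1/\Lambda$. Splitting the integral at $t=|X|/(2c)$ shows that
\[
G_\Lambda(X)\le C|X|^{-n-2s}\qquad\text{for }|X|\ge1 .
\]
Let $V$, $Q$ and $Z$ be bounded, with $\sLap Z-cZ_z-VZ=Q$. Then
\begin{equation}\label{resolvent}
Z=G_\Lambda*\bigl((\Lambda+V)Z+Q\bigr).
\end{equation}
We always take $\Lambda\ge b+\sup|V|$.

\begin{lem}\label{green}
Suppose that \eqref{resolvent} holds and that $V\le-b$ outside a set $S$. Then
\[
Z_+\le G_b*\bigl(Q_++(b+\sup|V|)\,\one_SZ_+\bigr).
\]
\end{lem}

\begin{proof}
Let $Q'$ be the function convolved with $G_b$ on the right side. By \eqref{resolvent}, $Z_+\le G_\Lambda*((\Lambda-b)Z_++Q')$. Iterate this inequality, and use the identity $\sum_{j\ge0}(\Lambda-b)^jG_\Lambda^{*(j+1)}=G_b$. The remainder after $j$ steps is at most $(1-b/\Lambda)^j\sup|Z|$, which tends to $0$.
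\end{proof}

The same statements hold in one variable, with $k$ in place of $c$.

\section{The corrector of the profile}\label{sec:corr}

\begin{lem}\label{corr}
There is a unique $\beta\in\R$ for which \eqref{corrector} has a bounded solution, and $\beta>0$. For each $\eta>0$ there is $\Theta\in C^2([-1,1])$ with
\[
|L_0(\Theta\circ\Phi)-1-\beta\Phi'|\le\eta\qquad\text{in }\R .
\]
\end{lem}

\begin{proof}
We understand equations for $L_0$ in the form \eqref{resolvent}, with $V=f'(\Phi)$. Note that $L_0\Phi'=0$. We first prove the following fact.
\begin{equation}\label{liouville}
\text{If $\Psi$ is bounded and $L_0\Psi=Q\ge0$, then $Q=0$ and $\Psi\in\R\Phi'$.}
\end{equation}
Add a multiple of $\Phi'$ to $\Psi$ so that its minimum on the compact interval $\{|\Phi|\le1-\delta\}$ is $0$. Lemma \ref{green}, applied to $-\Psi$, gives $\Psi\ge0$ on $\R$. Since $G_\Lambda>0$ and $\Psi$ has a zero, \eqref{resolvent} forces $\Psi=0$ and $Q=0$.

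Consider the operator $T\Psi=G_\Lambda*((\Lambda+V)\Psi)$ on $C([-\infty,\infty])$. Write $V=V_1+V_2$ with $V_1=\min\{V,-b\}$, so that $V_2$ has compact support. The part of $T$ containing $\Lambda+V_1$ has norm at most $1-b/\Lambda$. The part containing $V_2$ is compact, by the Arzel\`a--Ascoli theorem. So $I-T$ is Fredholm of index zero.

By \eqref{liouville}, the kernel of $I-T$ is $\R\Phi'$, and its range does not contain $G_\Lambda*\Phi'$. The range and this function therefore span the whole space. Hence \eqref{corrector} has a solution $\Psi\in C([-\infty,\infty])$ for some $\beta$. Uniqueness of $\beta$ follows from \eqref{liouville}, applied to the difference of two solutions. If $\beta\le0$, then $L_0\Psi\ge1$, which \eqref{liouville} excludes.

The functions $V$ and $\Phi'$ belong to $C_b^1$, so iterating \eqref{resolvent} gives $\Psi\in C^\varrho(\R)$ for all $\varrho<1+2s$. Fix $\varrho$ with $\max\{1,2s\}<\varrho<\min\{2,1+2s\}$. By interpolation, $\Psi-\Psi(\pm\infty)$ tends to $0$ in the $C^\varrho$ norm of half-lines receding to $\pm\infty$. Cutting off and mollifying, we approximate $\Psi$ in $C^\varrho(\R)$ by smooth functions that are constant near $\pm\infty$. Each of these has the form $\Theta\circ\Phi$ with $\Theta\in C^2([-1,1])$, because $\Phi\in C^2$ and $\Phi'<0$. Finally, $L_0$ is bounded from $C^\varrho(\R)$ to $L^\infty(\R)$.
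\end{proof}

\end{document}
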